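\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\crdim}{\operatorname{CRdim}}
\newcommand{\Db}{D^b}
\newcommand{\Dqc}{D_{\mathrm{qc}}}
\newcommand{\cdp}{\mathrm{cdp}}
\newcommand{\DB}{\underline{\Omega}^0}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
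\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{thm}{section}

\begin{document}

\title{Du Bois Singularities and Countable Rouquier Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the bounded derived category of a $d$-dimensional variety
with Du Bois singularities is generated by countably many objects using
at most $d$ cones. Over an uncountable field it follows that no variety
of larger dimension has a derived category mapping faithfully to this
one. This extends a theorem of Olander from smooth varieties to log
canonical and semi-log canonical ones.
\end{abstract}

\maketitle

Let $k$ be a field of characteristic zero, and let $Y$ be a scheme of
dimension $d$ over $k$. Schemes are separated and of finite type unless
we say otherwise. We write $\Db(Y)$ for the bounded derived category of
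coherent sheaves and $\Perf(Y)$ for its subcategory of perfect
complexes. The scheme $Y$ is called {\it Du Bois} if the natural map from
$\cO_Y$ to the Du Bois complex $\DB_Y$ \cite{DuBois} is a
quasi-isomorphism. Rational singularities are Du Bois \cite{Kovacs}, and
so are the log canonical and semi-log canonical singularities of moduli
theory (\cite{KK}, \cite[Chapter 6]{Kollar}).

Rouquier \cite{Rouquier} measured the size of a triangulated category by
the number of cones needed to build all of its objects from a single
one, and Orlov \cite{Orlov} conjectured that for smooth quasi-projective
$Y$ this number is $d$. Olander \cite{Olander} proved the variant in
which countably many generators are allowed. He deduced that a fully
faithful functor $\Db(X)\to\Db(Y)$, with $X$ and $Y$ smooth and proper,
can exist only if $\dim X\le\dim Y$. Peng \cite{Peng} carried this over
to smooth tame stacks.

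Less is known in the presence of singularities. Olander's upper bound
comes from the finite homological dimension of coherent sheaves, which is
lost as soon as $Y$ is singular. Dutta, Lank, and Manali Rahul
\cite[Proposition 4.4]{DLM} obtained the inequality of dimensions for
proper complex varieties with rational singularities, provided that the
functor is an integral transform preserving perfect complexes. Lank
\cite{Lank} has recently shown that Fourier--Mukai {\it equivalences}
preserve dimension whatever the singularities. For an embedding, and for
a singularity as mild as the cone over a plane cubic, neither result
applies. We are led to the following problem.

\begin{question}\label{Q}
Suppose that $Y$ is log canonical or, more generally, Du Bois. Is $\Db(Y)$
generated by countably many objects using $d$ cones? Does an embedding
$\Db(X)\subseteq\Db(Y)$ force $\dim X\le d$?
\end{question}

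We answer the first part affirmatively in Theorem~\ref{main}, and the
second, for uncountable $k$, in Theorem~\ref{faithful}. In the latter $X$
is arbitrary and neither scheme has to be proper. The functor need only be
faithful; it is not assumed to have a kernel or to preserve perfect
complexes. Some restriction on $Y$ is necessary, since both theorems fail
for normal complete intersection surfaces. The proof replaces finite
homological dimension by an estimate over valuation rings, and then
descends this estimate along blow-ups.

\bigskip
\section{Countable generation for Du Bois schemes}
\medskip

For a class $\cG$ of objects in a triangulated category $\cT$, let
$\langle\cG\rangle_1$ consist of the direct summands of finite sums of
shifts of objects of $\cG$. Let $\langle\cG\rangle_{n+1}$ consist of the
direct summands of extensions of an object of $\langle\cG\rangle_1$ by an
object of $\langle\cG\rangle_n$.

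\begin{defn}[\cite{Olander}; credited to Pirozhkov in \cite{Peng}]
The {\rm countable Rouquier dimension} $\crdim\cT$ is the least $n$ such
that $\cT=\langle\cG\rangle_{n+1}$ for some countable set $\cG$.
\end{defn}

Pullbacks, pushforwards, and tensor products of complexes are derived. We
use the standard enhancements of derived categories, so that presheaves of
complexes and total complexes make sense.

An {\it abstract blow-up square} consists of a closed subscheme
$Z\subseteq T$, a proper map $T'\to T$ which is an isomorphism over
$T\setminus Z$, and the preimage $E\subseteq T'$ of $Z$. A {\it cdp cover}
is a proper map which is surjective on points with values in every field.
Together with finite disjoint unions, these covers define the cdp topology
on schemes over $Y$. We use two facts from \cite{V1} and \cite{V2}. First,
abstract blow-up squares give Mayer--Vietoris sequences in cdp cohomology.
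Second, a bounded below presheaf of complexes agrees with its cdp
hypercohomology if it is acyclic on the empty scheme and takes abstract
blow-up squares to homotopy pullback squares.

The complex $\DB_T$ is bounded with coherent cohomology, and its formation
commutes with extension of the ground field. It is the direct image on the
Zariski site of the $h$-sheafification of $\cO$ \cite{HJ}. In particular
it is functorial in $T$ and takes abstract blow-up squares to homotopy
pullback squares.

Our first lemma is a variant of the Suslin--Voevodsky bound for cdh
cohomological dimension \cite{SV}, and is proved by the same induction.

\begin{lemma}\label{cd}
Let $n\ge0$, and let $\cF$ be a cdp sheaf of abelian groups such that
$\cF(T)=0$ whenever $\dim T<n$. Then $H^p_\cdp(T,\cF)=0$ whenever
$p+n>\dim T$.
\end{lemma}

\begin{proof}
We induct on $\dim T$, starting from the empty scheme. The case $p=0$ is
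the hypothesis, so let $p>0$. We may assume that $T$ is reduced. A class in
$H^p_\cdp(T,\cF)$ vanishes on some cdp cover. This cover has a section over
a dense open subset of $T$; let $T'$ be the closure of the section. We
obtain an abstract blow-up square in which $Z$ and $E$ have smaller
dimension than $T$, and an exact sequence
$$H^{p-1}_\cdp(E,\cF)\to H^p_\cdp(T,\cF)\to
H^p_\cdp(T',\cF)\oplus H^p_\cdp(Z,\cF).$$
The class vanishes on $T'$, and the groups belonging to $E$ and $Z$ are
zero by induction.
\end{proof}

We now fix some notation. Let $K=k(\lambda_1,\dots,\lambda_r)$ be a purely
transcendental extension, with $r\ge1$. Let $x_0,\dots,x_r$ be coordinates
on $\bP^r=\bP^r_k$, and let $t_i=x_i/x_0$ be the coordinates on
$\bA^r\subset\bP^r$. We identify $K$ with the function field of $\bP^r$ by
$t_i\mapsto\lambda_i$, and let $\eta=(1:\lambda_1:\dots:\lambda_r)$ be the
corresponding rational point of $\bP^r_K$. For $j\ge0$ let $L^j_\bullet$ be
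the Koszul complex on the forms $x_i-\lambda_ix_0$, twisted by $\cO(j)$, so
that
$$L^j_q=\cO(j-q)\otimes_K{\textstyle\bigwedge^q}K^r .$$
Trivializing $\cO(j)$ at $\eta$ by $x_0^j$ makes $L^j_\bullet$ a resolution
of $\cO_\eta$. Multiplication by $x_0$ gives maps of resolutions
$L^j_\bullet\to L^{j+1}_\bullet$. Their colimit is the Koszul complex of
$K[t]=K[t_1,\dots,t_r]$ on the elements $t_i-\lambda_i$. Here and below we
regard $K[t]$-modules as quasi-coherent sheaves on $\bP^r_K$.

For $\cM\in\Db(Y\times\bP^r)$, let
$\Psi_\cM\colon\Dqc(\bP^r_K)\to\Dqc(Y_K)$ be the integral transform with
kernel $\cM_K$. Then $\Psi_\cM(\cO_\eta)$ is the restriction of $\cM$ to
the generic fibre $Y_K$ of $Y\times\bP^r\to\bP^r$. On the other hand, each
$\Psi_\cM(L^j_q)$ is obtained by extension of scalars from an object of
$\Db(Y)$.

Fix a {\it perfect} complex $\cP$ on $Y\times\bP^r$, and put
$$P=\Psi_\cP(\cO_\eta),\qquad C^j_q=\Psi_\cP(L^j_q).$$
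These are perfect complexes on $Y_K$. They come with differentials
$\partial\colon C^j_q\to C^j_{q-1}$ and, for $j'\ge j$, with transition
maps $\varphi\colon C^j_q\to C^{j'}_q$. We keep the same names for their
pullbacks. Let $T$ be a scheme over $Y$, for the moment not necessarily of
finite type, and let $y\in T_K$. We say that {\it $(j,j',q)$ holds at $y$}
if there are morphisms $s\colon C^j_q\to C^{j'}_{q+1}$ and
$s'\colon C^j_{q-1}\to C^{j'}_q$ in the derived category of $\cO_{T_K,y}$
such that
\begin{equation}\label{homotopy}\tag{$*$}
\varphi=\partial s+s'\partial\colon\ C^j_q\to C^{j'}_q .
\end{equation}
Since the complexes are perfect, this is an open condition on $y$. It is
preserved by pullback and by increasing $j'$.

The points of $T_K$ are the points of $T\times\bA^r$ lying over the generic
point of $\bA^r$. If $y\in T_K$ lies over $z\in T$, let $c(y)$ be the
codimension of $y$ in the fibre $\bA^r_{\kappa(z)}$. Faithful flatness of
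field extensions and a count of transcendence degrees give the following.
\begin{enumerate}
\item[(a)] If $T'\to T$ is a morphism and $y'\in T'_K$ maps to $y$, then
$c(y')\ge c(y)$. Over each point of $T'$ mapping to $z$ there is such a
$y'$ with $c(y')=c(y)$.
\item[(b)] If $T$ is of finite type, then the closure of $y$ in $T_K$ has
dimension at most $\dim T-c(y)$.
\end{enumerate}

\begin{lemma}\label{valuation}
Let $V$ be a valuation ring with a map $\Spec V\to Y$, and let
$y\in\Spec(V\otimes_kK)$. For every $j$ and every $q>c(y)$ there is a $j'$
such that $(j,j',q)$ holds at $y$.
\end{lemma}

\begin{proof}
After localizing $V$ we may assume that $y$ lies over its maximal ideal$\mathfrak m$. Put $B=(V\otimes_kK)_y$ and $c=c(y)$. Let $\cC$ be the full
additive subcategory of $D(B)$ formed by the complexes $C\otimes_VB$ with
$C$ perfect over $V$. It contains all the $C^j_q$. For $M\in D(B)$, let
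$h(M)$ be the restriction of $\Hom(-,M)$ to $\cC$. This is a right
$\cC$-module, whose value at $C\otimes_VB$ is $\Hom_{D(V)}(C,M)$. The
functor $h$ commutes with filtered colimits, and takes objects of $\cC$ to
finitely generated projective modules.

We first show that $h(P)$ has flat dimension at most $c$. The residue field
of $B$ has transcendence degree $r-c$ over $V/\mathfrak m$. Renumber so
that $\lambda_{c+1},\dots,\lambda_r$ map to a transcendence basis, and let
$V'$ be the localization of $V[\lambda_{c+1},\dots,\lambda_r]$ at the prime
generated by $\mathfrak m$. Then $B$ is a localization of
$V'[\lambda_1,\dots,\lambda_c]$, and $V'$ is a valuation ring with the same
value group as $V$. A perfect complex over $V'$ is a finite sum of shifts
of $V'$ and of complexes $V'\xrightarrow{a}V'$, and up to a unit we have
$a\in V$. So every perfect complex over $V'$ is extended from $V$. As a
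complex over $V'$, the object $P$ is a filtered colimit of perfect
complexes. Hence $P\otimes_{V'}B$ is a filtered colimit of objects of
$\cC$, and $h(P\otimes_{V'}B)$ is flat.

Form the Koszul complex of $h(P\otimes_{V'}B)$ on the endomorphisms
$\lambda_i\otimes1-1\otimes\lambda_i$, for $1\le i\le c$. Evaluate it at an
object of $\cC$ where $h(P)$ takes the value $N$. Since $B$ is flat over
$V'$, the result is the corresponding Koszul complex of $N\otimes_{V'}B$.
This computes $\Tor_*^{V'[\lambda_1,\dots,\lambda_c]}(N,B)$, which is $N$
in degree zero and vanishes elsewhere. We have thus found a flat resolution
of $h(P)$ of length $c$.

Next put $F_i=\varinjlim_{l}h(C^l_i)$. These modules are flat, and we claim
that $F_\bullet$ also resolves $h(P)$. Let $C$ be perfect over $V$, and let
$$N'=\Hom_{D(V)}\bigl(C,\,R\Gamma(\bA^r_V,\cP)\bigr),$$
a $V[t]$-module. The value of $F_\bullet$ at $C\otimes_VB$ is the
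localization at $y$ of the Koszul complex of $N'\otimes_kK$ on the elements
$t_i-\lambda_i$. Its homology is $\Tor^{k[t]}_*(N',K)_y$. As $K$ is the
fraction field of $k[t]$, only $(N'\otimes_{k[t]}K)_y$ survives, and this
is the value of $h(P)$.

Since $q-1\ge c$, the module $F_{q-1}/\partial F_q$ is flat. Write
$\varphi_i\colon h(C^j_i)\to F_i$ for the natural maps. Then
$\varphi_{q-1}$ induces a map from the finitely presented module
$h(C^j_{q-1})/\partial h(C^j_q)$ to $F_{q-1}/\partial F_q$. By flatness
this map factors through a projective module, and so it lifts to
$F_{q-1}$. In other words there is a map $u\colon h(C^j_{q-1})\to F_{q-1}$
such that $u\partial=0$ and $\varphi_{q-1}-u$ has image in $\partial F_q$.
By projectivity, $\varphi_{q-1}-u=\partial s'$ for some
$s'\colon h(C^j_{q-1})\to F_q$. Then
$$\partial(\varphi_q-s'\partial)
=\varphi_{q-1}\partial-(\varphi_{q-1}-u)\partial=0,$$
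and exactness gives $\varphi_q-s'\partial=\partial s$ for some
$s\colon h(C^j_q)\to F_{q+1}$. The maps $s$ and $s'$ are defined, and this
equation holds, at a finite stage $j'$ of the colimit. Yoneda's lemma now
yields \eqref{homotopy}.
\end{proof}

Call a scheme $T$ over $Y$ {\it $(j,j')$-good} if $(j,j',q)$ holds at $y$
for all $y\in T_K$ and all $q>c(y)$. Only $q\le r$ matters here. The
property is Zariski local on $T$, and by (a) it passes to every scheme over
$T$.

\begin{lemma}\label{good}
For every $j$ there are a $j'\ge j$ and a cdp cover $Y'\to Y$ such that
$Y'$ is $(j,j')$-good.
\end{lemma}

\begin{proof}
By Noetherian induction it is enough to show that each integral closed
subscheme $T\subseteq Y$ has a proper birational modification which is
$(j,j')$-good for some $j'$. Let $V$ be a valuation ring of the function
field of $T$ having a centre on $T$. Then $V$ is the filtered union of the
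coordinate rings $A$ of affine neighbourhoods of its centres on
modifications of $T$. We show that one of the schemes $\Spec A$ is good.

The ring $V$ has finitely many primes, so $\Spec(V\otimes_kK)$ is a
Noetherian space. In particular, for each $q$ its subset
$\{y\mid c(y)<q\}$ is quasi-compact. By Lemma~\ref{valuation}, this subset
is covered by finitely many principal open sets on which an equation
\eqref{homotopy} holds. These finitely many equations descend to some $A$.
Thus we may choose $j'$ and $A$ so that, for $1\le q\le r$, the open set
$U_q\subseteq\Spec(A\otimes_kK)$ where $(j,j',q)$ holds contains the image
of $\{y\mid c(y)<q\}$.

Let $W_q$ be the closure in $\Spec A\times\bA^r$ of the complement of $U_q$
in $\Spec(A\otimes_kK)$. Let $z$ be one of the finitely many points in the
image of $\Spec V\to\Spec A$. By (a), no component of the fibre $(W_q)_z$
having codimension less than $q$ in $\bA^r_{\kappa(z)}$ dominates
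$\bA^r_k$. So there is a nonzero $g\in k[t]$ vanishing on all these
components, for all such $z$ and all $q$. Let $\Sigma\subseteq\Spec A$ be
the set of points over which, for some $q$, the fibre of
$W_q\setminus\{g=0\}$ has dimension greater than $r-q$. This set is
constructible and misses the image of $\Spec V$. It therefore misses the
image of $\Spec A'$ for some larger ring $A'$ in our system
\cite[\S\S8.3, 9.2]{EGA}. Every point of $\Spec(A\otimes_kK)$ which has
$c<q$ and does not lie over $\Sigma$ belongs to $U_q$. Using (a) again, we
see that $\Spec A'$ is $(j,j')$-good.

Finally, the Riemann--Zariski space of $T$ is quasi-compact and maps onto
every modification of $T$ \cite[Chapter VI, \S17]{ZS}. So finitely many of
the good open sets just constructed cover it. A modification dominating the
finitely many modifications involved is good for the largest of the
corresponding $j'$.
\end{proof}

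The next proposition is the heart of the argument. It assumes nothing about
the singularities of $Y$.

\begin{prop}\label{vanish}
Let $N$ be a $K[t]$-module, let $Q=\Psi_\cP(N)$, and let
$\xi\in\Ext^{d+1}(\cO_\eta,N)$. Then the composite
$$P\xrightarrow{\ \Psi_\cP(\xi)\ }Q[d+1]\longrightarrow
Q\otimes(\DB_Y)_K[d+1]$$
is zero.
\end{prop}

\begin{proof}
For a scheme $U$ over $Y_K$ put
$$\cE_j(U)=\Tot\bigl(\tau_{\le0}\RHom_U(C^j_\bullet,Q)\bigr).$$
Here we truncate each of the $r+1$ columns separately, and the $i$th
cohomology of column $q$ contributes in total degree $q+i$. (If the Koszul
complex is viewed as an $r$-cube, this is the total fibre of the cube of
truncations.) For a scheme $f\colon T\to Y$ put
$$G_j(T)=R\Gamma_{\mathrm{Zar}}(T_K,\cE_j),\qquad
G(T)=\RHom_{Y_K}\bigl(P,\,Q\otimes(f_*\DB_T)_K\bigr).$$
These presheaves are bounded below, since $Q$ has finite Tor-amplitude.
Without the truncations, $\cE_j(U)$ would be $\RHom_U(P,Q)$. Hence there
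are natural maps
$$\cdots\to G_2\to G_1\to G_0\to G .$$
The presheaf $G$ takes abstract blow-up squares to homotopy pullback
squares, so $G(Y)\simeq R\Gamma_\cdp(Y,G)$.

Because $N$ comes from the affine space $\bA^r_K$, each $\RHom(L^j_q,N)$ is
concentrated in degree zero. Therefore
$$\RHom(\cO_\eta,N)\simeq\Tot\bigl(\tau_{\le0}\RHom(L^j_\bullet,N)\bigr),$$
and $\Psi_\cP$ maps this complex to $\cE_j(Y_K)$. So the composite in the
statement, viewed in $H^{d+1}(G(Y))$, comes from $H^{d+1}_\cdp(Y,G_j)$ for
every $j$. It is enough to show that
$H^{d+1}_\cdp(Y,G_j)\to H^{d+1}_\cdp(Y,G_0)$ is zero for large $j$.

We do this in three steps. Each uses the following remark: given groups
with filtrations of length $l$, a composite of $l$ filtered maps which
vanish on the associated graded groups is zero. In each step finitely many
cdp covers are replaced by their fibre product.

\smallskip
{\it Step 1. For every $j$ there are a $j'$ and a cdp cover $Y'\to Y$ with
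the following property. For every $T$ over $Y'$ and every $n\ge1$, the
image of $\cH^n(\cE_{j'})\to\cH^n(\cE_j)$ on $T_K$ is supported in
dimension at most $\dim T-n$.}

At a point $y\in T_K$, the stalk of $\cH^n(\cE_j)$ is the abutment of a
spectral sequence with $E_1^{q,i}=\Hom_{D(\cO_y)}(C^j_q,Q[i])$ for
$i\le0$, and $E_1^{q,i}=0$ for $i>0$. Only the columns $n\le q\le r$
contribute in total degree $n$. If $(j,j',q)$ holds at $y$, then
\eqref{homotopy} shows that the transition map from $j'$ to $j$ is zero on
$E_2^{q,i}$. Apply Lemma~\ref{good} successively $r$ times. The resulting
transition map is zero on the stalk of $\cH^n$ at every $y$ with $c(y)<n$.
By (b), every other point has closure of dimension at most $\dim T-n$.

\smallskip
{\it Step 2. For every $j$ there are a $j'$ and a cdp cover $Y'\to Y$ such
that $H^n(G_{j'}(T))\to H^n(G_j(T))$ is zero for every $T$ over $Y'$ and
every $n$ with $\dim T<n\le d+1$.}

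Use the spectral sequence
$H^p(T_K,\cH^i(\cE_j))\Rightarrow H^{p+i}(G_j(T))$, in which
$0\le p\le\dim T\le d$. The terms of total degree $n$ have $i\ge1$. On
them, the transition map of Step~1 factors through the $p$th cohomology of
a quasi-coherent sheaf supported in dimension at most $\dim T-i<p$, and so
it is zero. Now apply Step~1 successively $d+1$ times.

\smallskip
{\it Step 3.} Let $\cF^n_j$ be the cdp sheafification of
$T\mapsto H^n(G_j(T))$, and use the spectral sequence
$H^p_\cdp(Y,\cF^n_j)\Rightarrow H^{p+n}_\cdp(Y,G_j)$. By Lemma~\ref{cd} it
vanishes outside $0\le p\le d$, so the terms of total degree $d+1$ have
$1\le n\le d+1$. Choose $j'$ and $Y'$ as in Step~2, and let $\cF$ be the
image of $\cF^n_{j'}\to\cF^n_j$. Every cdp cover of a scheme $T$ has a
refinement which maps to $Y'$ and has dimension at most $\dim T$: pull back
$Y'$, take closures of generic sections, and use Noetherian induction.
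Hence $\cF(T)=0$ when $\dim T<n$. By Lemma~\ref{cd},
$H^{d+1-n}_\cdp(Y,\cF)=0$. Thus the transition map vanishes on all
$E_2$-terms of total degree $d+1$, and a composite of $d+1$ such maps
vanishes on $H^{d+1}_\cdp$.
\end{proof}

\begin{thm}\label{main}
Let $Y$ be a Du Bois scheme of dimension $d$ over $k$. Let $K$ be any
extension field of $k$, and let $\cG$ be the class of objects of $\Db(Y_K)$
obtained from $\Db(Y)$ by extension of scalars. Then
$\Db(Y_K)=\langle\cG\rangle_{d+1}$. Moreover,
$$\crdim\Db(Y)\le d .$$
\end{thm}

\begin{proof}
Let $M\in\Db(Y_K)$. Since $M$ is defined over a finitely generated
extension of $k$, we may assume that $K$ is finite over a purely
transcendental extension $K_0$. As $K/K_0$ is separable, $M$ is a direct
summand of $M\otimes_{K_0}K$, which is extended from $\Db(Y_{K_0})$. So we
may assume that $K=k(\lambda_1,\dots,\lambda_r)$, and that $r\ge1$. Choose
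$\cM\in\Db(Y\times\bP^r)$ with generic fibre $M$, so that
$M=\Psi_\cM(\cO_\eta)$.

For $q\ge1$ let $Z^j_q$ be the image of $L^j_q\to L^j_{q-1}$, and let
$L^j_{<q}$ be the complex $L^j_{q-1}\to\cdots\to L^j_0$. There are exact
triangles
$$L^j_{<q}\longrightarrow\cO_\eta\xrightarrow{\ \xi^j_q\ }Z^j_q[q].$$
In the colimit over $j$ we get a $K[t]$-module $Z_q$ and a class
$\xi_q\colon\cO_\eta\to Z_q[q]$.

Take $q=d+1$. We claim that $\Psi_\cM(\xi_q)=0$. By
\cite[Theorem 4.1]{LN}, there is a map $\cP\to\cM$ from a perfect complex
whose cone lies in degrees as negative as we please. The cone of its
generic fibre $P\to M$ lies in the same degrees. Since $\Psi_\cM(Z_q)$ is
bounded, we may choose $\cP$ so that
$$\Hom(M,\Psi_\cM(Z_q)[q])\longrightarrow\Hom(P,\Psi_\cM(Z_q)[q])$$
is injective. The image of $\Psi_\cM(\xi_q)$ under this map factors through
$\Psi_\cP(\xi_q)$. The latter is zero by Proposition~\ref{vanish}, because
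$\cO_Y\simeq\DB_Y$. This proves the claim.

The complexes $\Psi_\cM(Z^j_q)$ are uniformly bounded and have colimit
$\Psi_\cM(Z_q)$. Since $M$ has bounded coherent cohomology, $\Hom(M,-)$
commutes with such colimits. Hence $\Psi_\cM(\xi^j_q)=0$ for some $j$, and
$M$ is a direct summand of $\Psi_\cM(L^j_{<q})$. This object is an iterated
extension of the $d+1$ objects $\Psi_\cM(L^j_i)[i]$, $0\le i\le d$, all of
which lie in $\cG$.

For the last assertion, write $Y=(Y_0)_k$ with $Y_0$ a scheme over a
countable subfield $k_0$. Then $Y_0$ is Du Bois by faithful flatness, and
$\Db(Y_0)$ has countably many objects up to isomorphism. Apply the first
assertion to $Y_0$ and the extension $k/k_0$.
\end{proof}

\bigskip
\section{Faithful functors and dimension}
\medskip

To turn Theorem~\ref{main} into a statement about functors we need a lower
bound. Olander finds one by choosing a point of $X$ which is general with
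respect to countably many given complexes. An earlier argument of this kind
is that of Huneke and Leuschke \cite{HL}, who bound the singular locus of a
ring by choosing a prime that avoids countably many annihilators of Ext
modules. We use the same device. Since our functors need not have adjoints,
we choose the point one coordinate at a time.

We also need the ghost lemma \cite[Lemma 4.11]{Rouquier}: if
$H_0\to H_1\to\cdots\to H_m$ are morphisms of cohomological functors, each
of which vanishes on $\langle\cG\rangle_1$, then their composite vanishes
on $\langle\cG\rangle_m$.

\begin{thm}\label{faithful}
Assume that $k$ is uncountable. Let $X$ and $Y$ be nonempty schemes over
$k$, and let $\Phi\colon\Perf(X)\to\Db(Y)$ be a faithful $k$-linear exact
functor. Then $\dim X\le\crdim\Db(Y)$. If $Y$ is Du Bois, then
$\crdim\Db(Y)=\dim Y$, and so $\dim X\le\dim Y$.
\end{thm}

\begin{proof}
The second assertion follows from Theorem~\ref{main} and the first
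assertion, the latter applied also to the inclusion
$\Perf(Y)\subseteq\Db(Y)$. For the first, put $m=\dim X$. Suppose that
$m\ge1$ and that $\Db(Y)=\langle\cG\rangle_m$, where $\cG$ is countable and
closed under shifts.

For $M\in\Db(Y)$ and $E\in\Dqc(X)$ put
$$H(M,E)=\varinjlim_{E'\to E}\Hom(M,\Phi E'),$$
the filtered colimit being taken over all maps to $E$ from perfect
complexes. This is cohomological in $M$, and it equals $\Hom(M,\Phi E)$
when $E$ is perfect. As a functor of $E$ it is homological and commutes
with direct sums \cite[Proposition 2.3]{Krause}.

Choose a Cohen--Macaulay affine open subscheme $\Spec A\subseteq X$ of pure
dimension $m$, and a Noether normalization $k[t_1,\dots,t_m]\subseteq A$.
We regard $A$-modules as sheaves on $X$ by pushing forward. Each space
$H(M,A[n])$ has at most countable dimension. Indeed, $\Dqc(X)$ has a
perfect generator \cite{BvdB}, which identifies it with the derived
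category of a dg algebra with cohomology of at most countable dimension.
The dg module corresponding to $A$ also has cohomology of at most countable
dimension. It therefore has a semifree resolution with a countable basis,
and the claim follows because the Hom spaces of $\Db(Y)$ have at most
countable dimension.

We now choose $a_1,\dots,a_m\in k$ in turn, writing
$A_i=A/(t_1-a_1,\dots,t_i-a_i)$. Since $A$ is faithfully flat over
$k[t_1,\dots,t_m]$, any choice gives a regular sequence with $A_m\ne0$, and
hence exact triangles
$$A_{i-1}\xrightarrow{\ t_i-a_i\ }A_{i-1}\longrightarrow A_i
\xrightarrow{\ \delta_i\ }A_{i-1}[1].$$
Once $a_1,\dots,a_{i-1}$ are chosen, the countably many spaces
$H(G,A_{i-1}[n])$, for $G\in\cG$ and $n\in\mathbb Z$, have at most
countable dimension. So $t_i$ has only countably many eigenvalues on them.
Take $a_i$ different from all of these. Then $t_i-a_i$ is injective on each
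of the spaces, so every shift of $\delta_i$ induces zero on $H(G,-)$ for
every $G\in\cG$.

By the ghost lemma, the composite $A_m\to A[m]$ of the shifted maps
$\delta_i$ induces zero on $H(M,-)$ for every $M\in\Db(Y)$. The same is
then true of
$$\omega\colon A_m\longrightarrow A[m]\longrightarrow A_m[m].$$
The sheaf $A_m$ is perfect on $\Spec A$ and is supported at finitely many
closed points, so it is perfect on $X$. Taking $M=\Phi A_m$ and evaluating
on the identity map, we get $\Phi(\omega)=0$. But the Koszul resolution
shows that $\omega$ generates $\Ext^m_A(A_m,A_m)\cong A_m$. Thus
$\omega\ne0$, and $\Phi$ is not faithful.
\end{proof}

Neither theorem survives the removal of the Du Bois hypothesis. Let
$R=k[x_0,\dots,x_m]/I$, where $I$ is generated by forms of degree greater
than $m$. The graded modules $R,R(1),\dots,R(m)$ have the same degree-zero
homomorphisms as the line bundles $\cO,\cO(1),\dots,\cO(m)$ on $\bP^m$. By
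Beilinson's theorem \cite{Beilinson}, the homotopy category of bounded
complexes of finite sums of these modules is $\Db(\bP^m)$. Forgetting the
grading gives an exact functor $\Db(\bP^m)\to\Perf(\Spec R)$. It is
faithful, because the degree-zero part of a null-homotopy of a degree-zero
map is again a null-homotopy. For uncountable $k$ we conclude that
$\crdim\Db(\Spec R)\ge m$. If $m\ge3$ and $I$ is generated by $m-1$ general
forms of degree $m+1$, then $R$ is a normal complete intersection of
dimension two.

Our generators depend on the unbounded parameter $j$, so the argument says
nothing about Rouquier's original invariant. It does suggest an extension
of Orlov's conjecture:
\smallskip

{\it If $Y$ is a quasi-projective Du Bois variety of dimension $d$, is there
a single object $G$ with $\Db(Y)=\langle G\rangle_{d+1}$?}

\smallskip
Our last result bounds the excess when $Y$ fails to be Du Bois at only
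finitely many points. Let $\mathcal N$ be the fibre of $\cO_Y\to\DB_Y$, and
let $\mathcal S$ be the set of residue fields of closed points of $Y$. In
this situation $\mathcal N$ has cohomology of finite length, so it lies in
$\langle\mathcal S\rangle_\ell$ for some $\ell$. For
$R=k[x_0,\dots,x_m]/(x_0,\dots,x_m)^{m+1}$ the complex $\mathcal N$ is the
maximal ideal, so that $d=0$ and we may take $\ell=m$. The example above
then shows that the following bound is attained.

\begin{prop}
Let $Y$ be a scheme of dimension $d$ with
$\mathcal N\in\langle\mathcal S\rangle_\ell$. Then
$\crdim\Db(Y)\le d+\ell$.
\end{prop}

\begin{proof}
The hypothesis involves finitely many objects and morphisms, so it descends
with $Y$ to a countable subfield. The proof of Theorem~\ref{main} therefore
applies with $q=d+\ell+1$, once we know that $\Psi_\cP(\xi_{d+\ell+1})=0$
for every perfect $\cP$. Put $Q_i=\Psi_\cP(Z_i)$. Up to sign, this map is
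$\Psi_\cP(\xi_{d+1})$ followed by shifts of the $\ell$ connecting maps
$\varepsilon_i\colon Q_i\to Q_{i+1}[1]$, $d<i\le d+\ell$, which come from
the exact sequences
$$0\to Z_{i+1}\to K[t]\otimes_K{\textstyle\bigwedge^i}K^r\to Z_i\to0 .$$
By Proposition~\ref{vanish}, $\Psi_\cP(\xi_{d+1})$ factors through
$Q_{d+1}\otimes\mathcal N_K[d+1]$. So it suffices to show that the
composite of these connecting maps becomes zero after tensoring with
$\mathcal N_K$.

Let $z\in Y$ be a closed point. The modules $Z_i$ are syzygies in a
resolution of the flat $k[t]$-module $K$ by flat $k[t]$-modules, so they
are flat over $k[t]$. The sequences above thus stay exact after tensoring
over $k[t]$ with the cohomology of $\cP|_{z\times\bA^r}$. Hence the
restriction of $\varepsilon_i$ to $\Spec(\kappa(z)\otimes_kK)$ is zero on
cohomology. Since $\kappa(z)\otimes_kK$ is a field, this restriction is
zero. So the natural transformations $\varepsilon_i\otimes(-)_K$ vanish on
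$\langle\mathcal S\rangle_1$. If one natural transformation of exact
functors vanishes on the third term of a triangle, and the next vanishes on
the first term, then their composite vanishes on the middle term. By
induction, a composite of $\ell$ of our transformations vanishes on
$\langle\mathcal S\rangle_\ell$, and in particular on $\mathcal N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Beilinson}
A.~A. Beilinson, \emph{Coherent sheaves on $\bP^n$ and problems of linear
algebra}, Funct. Anal. Appl. \textbf{12} (1978), 214--216.

\bibitem{BvdB}
A.~Bondal and M.~Van~den Bergh, \emph{Generators and representability of
functors in commutative and noncommutative geometry}, Mosc. Math. J.
\textbf{3} (2003), 1--36.

\bibitem{DuBois}
Ph.~Du~Bois, \emph{Complexe de de Rham filtr\'e d'une vari\'et\'e
singuli\`ere}, Bull. Soc. Math. France \textbf{109} (1981), 41--81.

\bibitem{DLM}
U.~Dutta, P.~Lank, and K.~Manali~Rahul, \emph{Integral transforms on
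singularity categories for Noetherian schemes}, arXiv:2501.13834.

\bibitem{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV,
troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem{HJ}
A.~Huber and C.~J\"order, \emph{Differential forms in the h-topology},
Algebr. Geom. \textbf{1} (2014), 449--478.

\bibitem{HL}
C.~Huneke and G.~J. Leuschke, \emph{Local rings of countable
Cohen--Macaulay type}, Proc. Amer. Math. Soc. \textbf{131} (2003),
3003--3007.

\bibitem{Kollar}
J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge
Tracts in Mathematics, vol. 200, Cambridge University Press, 2013.

\bibitem{KK}
J.~Koll\'ar and S.~J. Kov\'acs, \emph{Log canonical singularities are Du
Bois}, J. Amer. Math. Soc. \textbf{23} (2010), 791--813.

\bibitem{Kovacs}
S.~J. Kov\'acs, \emph{Rational, log canonical, Du Bois singularities: on
the conjectures of Koll\'ar and Steenbrink}, Compositio Math. \textbf{118}
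(1999), 123--133.

\bibitem{Krause}
H.~Krause, \emph{Smashing subcategories and the telescope conjecture---an
algebraic approach}, Invent. Math. \textbf{139} (2000), 99--133.

\bibitem{Lank}
P.~Lank, \emph{Krull dimension is a Fourier--Mukai invariant},
arXiv:2611.41136.

\bibitem{LN}
J.~Lipman and A.~Neeman, \emph{Quasi-perfect scheme-maps and boundedness of
the twisted inverse image functor}, Illinois J. Math. \textbf{51} (2007),
209--236.

\bibitem{Olander}
N.~Olander, \emph{Fully faithful functors and dimension}, arXiv:2110.09256.

\bibitem{Orlov}
D.~Orlov, \emph{Remarks on generators and dimensions of triangulated
categories}, Mosc. Math. J. \textbf{9} (2009), no.~1.

\bibitem{Peng}
F.~Peng, \emph{Equivalences of derived categories of sheaves on tame
stacks}, arXiv:2405.19676.

\bibitem{Rouquier}
R.~Rouquier, \emph{Dimensions of triangulated categories}, J. K-Theory
\textbf{1} (2008), 193--256.

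\bibitem{SV}
A.~Suslin and V.~Voevodsky, \emph{Bloch--Kato conjecture and motivic
cohomology with finite coefficients}, The arithmetic and geometry of
algebraic cycles (Banff, 1998), Kluwer, 2000, pp.~117--189.

\bibitem{V1}
V.~Voevodsky, \emph{Homotopy theory of simplicial sheaves in completely
decomposable topologies}, J. Pure Appl. Algebra \textbf{214} (2010),
1384--1398.

\bibitem{V2}
V.~Voevodsky, \emph{Unstable motivic homotopy categories in Nisnevich and
cdh-topologies}, J. Pure Appl. Algebra \textbf{214} (2010), 1399--1406.

\bibitem{ZS}
O.~Zariski and P.~Samuel, \emph{Commutative algebra, Vol.~II}, Van
Nostrand, 1960.

\end{thebibliography}

\end{document}
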